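\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\etab}{\overline{\eta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
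\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Local $p$-adic monodromy of Barsotti-Tate groups]
{A short proof of the maximality of local $p$-adic monodromy
for connected Barsotti-Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected Barsotti-Tate group of codimension $c$ over an
algebraically closed field of characteristic $p>0$. Over the ordinary locus of
its universal deformation in characteristic $p$, the Tate module has monodromy
group $\GL_c(\Z_p)$. This was proved by Tian for HW-cyclic groups, and by Lau
in general, building on work of Strauch. We give a short proof of the general
statement. We write down one deformation of $G$ by means of a matrix, and show
by counting generators that the bases of its $p^n$-torsion are parametrized by
the generic fiber of a regular local scheme. The proof uses neither the Newton
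stratification nor any previously known case of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Igusa \cite{Ig} showed that, around a supersingular point of a modular curve in
characteristic $p$, inertia acts on the $p$-adic Tate module through the whole
of $\Z_p^\times$. His theorem has global analogues, for instance for ordinary
abelian varieties \cite{FC}. It also has local analogues for formal groups and
Barsotti-Tate groups, studied by Gross \cite{Gr}, Chai \cite{Ch} and
Achter-Norman \cite{AN}, among others. The purpose of this note is to give a
short proof of the analogue for the universal deformation of a connected
Barsotti-Tate group.

\subsection{}\label{setup}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a
Barsotti-Tate group $G$ over $k$, of dimension $d$ and height $h=c+d$ with
$c\geq 1$. Its deformations over complete noetherian local $k$-algebras with
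residue field $k$ are classified by a power series ring $R$ in $cd$ variables
over $k$ (\cite[4.8]{Il}, \cite[2.4.4]{dJ}). Write $\bG$ for the universal
deformation over $\bS=\Spec(R)$, and $\bU\subset\bS$ for the open set where the
fibers of $\bG$ are ordinary. For a geometric generic point $\etab$ of $\bU$,
the Tate module $\rT_p(\bG,\etab)=\varprojlim_n\bG(n)(\etab)$, where
$\bG(n)=\Ker(p^n)$, carries the monodromy representation
\[
\rho_{\bG}\colon\pi_1(\bU,\etab)\longrightarrow
\Aut_{\Z_p}(\rT_p(\bG,\etab))\simeq\GL_c(\Z_p).
\]

\begin{thm}\label{thm-main}
For every connected $G$, the image of $\rho_{\bG}$ is $\GL_c(\Z_p)$.
\end{thm}

The main theorem of Tian \cite[Theorem 1.3]{Ti} is this statement under the
additional hypothesis that $G$ is \emph{HW-cyclic}, that is, that its
Hasse-Witt map has a cyclic vector. The general statement is due to Lau
\cite[Theorem 1.1]{La}. Lau also treats the other $p$-rank strata and mixed
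characteristic, which we do not consider.

The earlier proofs have two stages. The first is the case $d=1$. Tian obtains it
from Igusa's theorem by induction on $c$, using ramification theory, Galois
cohomology and generators of $\GL_c(\Z_p)$. Strauch \cite{St} deduces it from
the regularity of Drinfeld's level rings in mixed characteristic and the
knowledge of their Galois groups. The second stage, due to Lau, is a reduction
to $d=1$. It relies on the results of Oort and de Jong-Oort on Newton strata
\cite{Oo,dJO} to find a point of codimension $c$ in $\bS$ at which $\bG$ is an
extension of a one-dimensional formal group by a multiplicative group. One must
then prove that, after completing and enlarging the residue field, the
one-dimensional quotient is a universal deformation.

None of these results is used here. Apart from standard facts on finite group
schemes and the Dieudonn\'e crystal modulo $p$, we need only the theory of
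liftings of Barsotti-Tate groups over square-zero thickenings. The argument is
the same for all $p$, $c$ and $d$.

\subsection{}\label{setup-B}
Our proof rests on the following criterion. Let $B$ be a regular local ring of
characteristic $p$ and dimension $c$, with residue field $\kappa$ and fraction
field $K$, and let $\Kb$ be an algebraic closure of $K$. Let $H$ be a
Barsotti-Tate group over $B$ of dimension $d$ and height $c+d$. For $n\geq1$,
let $N_n$ be the kernel of the iterated Verschiebung
$V^n\colon H^{(p^n)}\to H$.

\begin{prop}\label{prop-crit}
Suppose that:

\emph{(a)} $N_1$ is isomorphic to the kernel of an endomorphism
\[
P(X)=X^{p^c}+a_cX^{p^{c-1}}+\cdots+a_2X^p+a_1X
\]
of $\Ga$, where $a_1,\dots,a_c$ is a regular system of parameters of $B$;

\emph{(b)} for every $n\geq 1$, the cotangent space of $N_n\otimes_B\kappa$ at
the origin has dimension at most $1$.

Then $H\otimes_BK$ is ordinary, and
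$\Aut(\Kb/K)\to\Aut_{\Z_p}(\rT_p(H,\Kb))$ is surjective.
\end{prop}

Here $B$ need not be complete, $\kappa$ need not be perfect, and $H$ need not be
one-dimensional or universal. Moreover, both hypotheses can be read off from a
single invertible matrix attached to $H$, and this matrix can be deformed at
will. To satisfy them, we move the matrix of $G$ along a line towards a
permutation matrix and add $c$ variables to one column.

\subsection{}
Several ideas are borrowed. Proving that a ring of level structures is regular
by counting generators of its maximal ideal is Drinfeld's method
\cite[Prop.~4.3]{Dr}, and Strauch saw its relevance to this problem. Level
structures on $\Ker V^n$ were used by Katz and Mazur for Igusa curves
\cite[Chap.~12]{KM}. Modulo $p$, Proposition \ref{prop-crit} is a local form of
Dickson's theorem on the invariants of $\GL_c(\F_p)$ \cite{Di}. The polynomial
$P$ and the condition on its coefficients appear in \cite[\S4]{Ti}, and our
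permutation matrix is suggested by the Newton polygon chosen in \cite{La}.
Finally, the matrices of Section 3 are a version modulo $p$ of displays
\cite{Zi}, which were applied to monodromy in \cite{AN}. Lemma \ref{lemma-def}
is a weak form of \cite[Theorem A]{La2}; we prove it directly. What this note
adds is the criterion in arbitrary dimension and the deformation of Section 5,
which together replace the two stages described above.

\subsection{}
Sections 2 and 3 recall the standard facts we need and show how to deform a
group with a prescribed matrix. Proposition \ref{prop-crit} is proved in
Section 4, and Theorem \ref{thm-main} in Section 5.

\subsection{Notations}
All rings have characteristic $p$, and we abbreviate Barsotti-Tate group to
\emph{BT-group}. The letter $H$ always denotes a BT-group of dimension $d$ and
height $h=c+d$ over a local ring. We write $H(n)$ for its $p^n$-torsion,
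$H^\vee$ for its Serre dual, $\omega_H$ for its module of invariant
differentials, and $L_H=\Lie(H^\vee)$. The modules $\omega_H$ and $L_H$ are free
of ranks $d$ and $c$. A superscript $(p^n)$ denotes base change by the $n$-th
power of Frobenius; on a matrix, it raises each entry to the power $p^n$. For an
element $x$ of a module $M$ we put $x^{(p)}=1\otimes x\in M^{(p)}$, so that
$(ax)^{(p)}=a^px^{(p)}$. In the matrix of a linear or semi-linear map, the
$j$-th column is the image of the $j$-th basis vector.

\section{Review of the Kernels of Verschiebung}

In this section, $H$ is a BT-group over a local ring $A$.

\subsection{}\label{points}
The group schemes $N_n=\Ker(V^n\colon H^{(p^n)}\to H)$ are finite and locally
free, and $V^{n-1}$ induces a homomorphism $\pi\colon N_n\to N_1$. Let $\Omega$
be an algebraically closed field over $A$. Since $F^n\colon H\to H^{(p^n)}$ is
bijective on $\Omega$-points and $V^nF^n=p^n$, we have isomorphisms
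\begin{equation}\label{eq-points}
F^n\colon H(n)(\Omega)\xrightarrow{\ \sim\ }N_n(\Omega).
\end{equation}
They commute with the $A$-automorphisms of $\Omega$, and they identify $\pi$
with $p^{n-1}\colon H(n)(\Omega)\to H(1)(\Omega)$. Thus $N_n(\Omega)$ is a free
$\Z/p^n\Z$-module whose rank is independent of $n$, and a family of its elements
is a basis if and only if its image under $\pi$ is an $\F_p$-basis of
$N_1(\Omega)$. The rank equals $c$ exactly when $H\otimes_A\Omega$ is ordinary.

\subsection{}
Let $\psi_H\colon\omega_H\to\omega_H^{(p)}$ be the pull-back of differentials by
$V$, and let $J_n$ be the augmentation ideal of $N_n$. As $N_n$ is the kernel of
$V^n$, its cotangent module is
\begin{equation}\label{eq-cotangent}
J_n/J_n^2=\Coker\bigl(\psi_H^{(p^{n-1})}\circ\cdots\circ\psi_H^{(p)}\circ\psi_H
\colon\omega_H\to\omega_H^{(p^n)}\bigr).
\end{equation}

\subsection{}\label{HW}
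We have $L_H=\Hom(H(1),\Ga)$ \cite[2.1]{Il}. The \emph{Hasse-Witt map}
$\varphi_H$ is the semi-linear endomorphism $x\mapsto x^p$ of this module; it is
the $p$-operation of the Lie algebra of $H^\vee$. Since $N_1$ is Cartier dual to
the Frobenius kernel of $H^\vee$, its Hopf algebra is the restricted enveloping
algebra of $(L_H,\varphi_H)$ \cite[$\mathrm{VII_A}$, 7.2 and 7.4]{SGA}.
Explicitly, if $(\alpha_{ij})$ is a matrix of $\varphi_H$, there is an
isomorphism of group schemes
\begin{equation}\label{eq-N1}
N_1\simeq\Bigl\{(x_1,\dots,x_c)\in\Ga^c\ ;\
x_j^p=\sum_{i=1}^c\alpha_{ij}x_i\ \text{ for }1\leq j\leq c\Bigr\}.
\end{equation}

\section{Preliminaries on Dieudonn\'e Crystals and Deformations}

\subsection{}\label{Dieud}
For a BT-group $H$ over a local ring $A$, let $\M(H)$ be the value on $A$ of its
contravariant Dieudonn\'e crystal. It is a free $A$-module of rank $h$, with
linear maps $F\colon\M(H)^{(p)}\to\M(H)$ and $V\colon\M(H)\to\M(H)^{(p)}$. We
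use the following properties \cite[\S3.3 and \S4.3]{BBM}. There is a functorial
exact sequence
\[
0\to\omega_H\to\M(H)\to L_H\to0.
\]
The kernel of $F$ and the image of $V$ both equal $\omega_H^{(p)}$, and the
resulting sequence
\begin{equation}\label{eq-conj}
0\to L_H^{(p)}\xrightarrow{F}\M(H)\xrightarrow{V}\omega_H^{(p)}\to0
\end{equation}
is exact. All of this commutes with base change. By functoriality, the map
$L_H^{(p)}\to L_H$ induced by $F$ is the linearization of $\varphi_H$, and the
restriction of $V$ to $\omega_H$ is $\psi_H$.

\begin{defn}
A basis $e=(e_1,\dots,e_h)$ of $\M(H)$ is \emph{adapted} if
$e_{c+1},\dots,e_h$ span $\omega_H$. We call $g\in\GL_h(A)$ a \emph{structure
matrix} of $H$ in the adapted basis $e$ if the basis $f=eg$, given by
$f_j=\sum_ig_{ij}e_i$, satisfies
\begin{equation}\label{eq-structure}
F(e_j^{(p)})=f_j\quad(j\leq c),\qquad V(f_j)=e_j^{(p)}\quad(j>c).
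\end{equation}
\end{defn}

\subsection{}\label{blocks}
Every adapted basis admits a structure matrix: by \eqref{eq-conj}, the equations
\eqref{eq-structure} can be solved for $f$, and any solution is a basis. For an
invertible $h\times h$ matrix $g$, put
\begin{align*}
\alpha(g)&=\text{the upper left $c\times c$ block of $g$},\\
\delta(g)&=\text{the lower right $d\times d$ block of $g^{-1}$}.
\end{align*}
If $g$ is a structure matrix of $H$, then \emph{$\alpha(g)$ is a matrix of
$\varphi_H$ and $\delta(g)$ is a matrix of $\psi_H$}. The first assertion
follows by reducing $F(e_j^{(p)})=f_j$ modulo $\omega_H$. The second follows by
applying $V$ to $e=fg^{-1}$, since $V(f_i)=0$ for $i\leq c$.

\subsection{}\label{GM}
Let $A'\to A$ be a surjection of artinian local $k$-algebras whose kernel $I$
has square zero, and let $H$ be a BT-group over $A$. We recall two results of
the deformation theory of Grothendieck, Illusie and Messing.

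(i) $H$ lifts to a BT-group $H''$ over $A'$ \cite[4.4]{Il}.

(ii) For every direct summand $\omega'\subset\M(H'')$ lifting $\omega_H$, there
are a lift $H'$ of $H$ and an isomorphism $\M(H')\simeq\M(H'')$ which is the
identity modulo $I$, commutes with $F$ and $V$, and takes $\omega_{H'}$ to
$\omega'$.

Statement (ii) is \cite[V.1.6]{Me}, applied to the trivial divided powers on
$I$, together with the comparison of crystals in \cite[3.2.11]{BM}. Both modules
are the value on $A'$ of the crystal of $H$, and $F$ and $V$ come from morphisms
of crystals.

\begin{lemma}\label{lemma-def}
Let $g_0$ be a structure matrix of $G$, and let $A$ be a complete noetherian
local $k$-algebra with residue field $k$. Every $g\in\GL_h(A)$ lifting $g_0$ is
a structure matrix of a deformation of $G$ over $A$.
\end{lemma}

\begin{proof}
BT-groups over $A$ are the same as compatible systems of BT-groups over the
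rings $A/\m_A^n$ \cite[2.4.4]{dJ}, and likewise for adapted bases. So it is
enough to prove the following in the situation of \ref{GM}: if $g$ is a
structure matrix of $H$ in the basis $e$, and $g'\in\GL_h(A')$ lifts $g$, then
$(H,e)$ lifts to a pair $(H',e')$ with structure matrix $g'$.

Choose a lift $H''$ of $H$ and an adapted basis $e''$ of $\M(H'')$ lifting $e$.
Lift $f=eg$ to a basis $f'$ such that $(e'',f')$ satisfies
\eqref{eq-structure}. For $j\leq c$ that equation defines $f'_j$. For $j>c$ an
arbitrary lift of $f_j$ can be corrected so as to satisfy it, because
$V(I\M(H''))=I\omega_{H''}^{(p)}$.

Now put $e'=f'(g')^{-1}$. This basis also lifts $e$, so
$e'_j-e''_j\in I\M(H'')$. As $I^p=0$, we get $(e'_j)^{(p)}=(e''_j)^{(p)}$. Hence
$(e',f')$ satisfies \eqref{eq-structure} as well. It remains to take for $H'$
the lift attached by \ref{GM}(ii) to the span of $e'_{c+1},\dots,e'_h$.
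\end{proof}

\section{Monodromy of a BT-group over a Regular Local Ring}

In this section we prove Proposition \ref{prop-crit}. We keep the notations of
\ref{setup-B}, and identify $N_1$ with $\Ker P\subset\Ga$.

\subsection{}\label{def-Z}
Since $a_1\neq0$, the polynomial $P$ has $p^c$ distinct roots in $\Kb$. By
\ref{points}, $H\otimes_BK$ is ordinary and $N_n(\Kb)\simeq(\Z/p^n\Z)^c$. Fix
$n\geq1$. Let $Z=\Spec(C)$ be the closed subscheme of the $c$-fold product
$N_n^c$ over $B$ whose points $(z_1,\dots,z_c)$ satisfy, coefficient by
coefficient, the identity
\begin{equation}\label{eq-level}
P(X)=\prod_{(\lambda_1,\dots,\lambda_c)\in\F_p^c}
\bigl(X-\lambda_1\pi(z_1)-\cdots-\lambda_c\pi(z_c)\bigr).
\end{equation}
Over $\Kb$, this identity says that $\pi(z_1),\dots,\pi(z_c)$ is a basis of
$N_1(\Kb)$. Therefore, by \ref{points}, \emph{$Z(\Kb)=\Hom_{B\text{-alg}}(C,\Kb)$
is the set of bases of $N_n(\Kb)$}.

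\begin{lemma}\label{lemma-regular}
The ring $C$ is a regular local ring.
\end{lemma}

\begin{proof}
The homomorphism $B\to C$ is finite, and it is injective because $Z(\Kb)$ is not
empty. Hence $C$ is noetherian of dimension $c$.

Over $\kappa$ we have $P=X^{p^c}$. By \ref{points}, the origin is then the only
geometric point of $N_n\otimes_B\kappa$. So the finite $B$-schemes $N_n$,
$N_n^c$ and $Z$ are local. By hypothesis (b) and Nakayama's lemma in the local
ring of $N_n$, the augmentation ideal $J_n$ is generated by one element $y$.

Let $y_1,\dots,y_c\in C$ be the pull-backs of $y$ by the $c$ projections. They
define the intersection of $Z$ with the zero section of $N_n^c$. On the zero
section, \eqref{eq-level} reads $P(X)=X^{p^c}$. Consequently
\[
C/(y_1,\dots,y_c)=B/(a_1,\dots,a_c)=\kappa.
\]
Thus the maximal ideal of $C$ is generated by $c=\dim C$ elements.
\end{proof}

\subsection{Proof of Proposition \ref{prop-crit}}
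A regular local ring is a domain. So the non-zero finite $K$-algebra
$C\otimes_BK$, which is a localization of $C$, is a field, and $\Aut(\Kb/K)$
permutes its $K$-embeddings into $\Kb$ transitively. By \ref{def-Z} and
\eqref{eq-points}, this means that $\Aut(\Kb/K)$ is transitive on the bases of
$H(n)(\Kb)$. In other words, it maps onto $\GL_c(\Z/p^n\Z)$. As $n$ is
arbitrary, its image in $\GL_c(\Z_p)$ is dense. The image is also compact, so it
is the whole group. \qed

\section{Proof of Theorem \ref{thm-main}}

In this section $G$ is connected. In particular $d\geq1$.

\subsection{}\label{Jordan}
The augmentation ideal of $G(1)$ is nilpotent, so $\varphi_G$ is nilpotent by
\ref{HW}. Hence $L_G$ has a Jordan basis $v_1,\dots,v_c$:
\[
\varphi_G(v_j)=\varepsilon_jv_{j+1}\ \text{ with }\varepsilon_j\in\{0,1\}
\quad(j<c),\qquad\varphi_G(v_c)=0.
\]
Indeed, put $W_m=\Ker\varphi_G^m$. As $k$ is perfect, the semi-linear injections
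$W_{m+1}/W_m\to W_m/W_{m-1}$ induced by $\varphi_G$ preserve linear
independence, and one chooses bases of these quotients by descending induction
just as for a linear map. (If $G$ is HW-cyclic, the iterates of a cyclic vector
form such a basis.) Choose an adapted basis of $\M(G)$ whose first $c$ members
lift $v_1,\dots,v_c$, and a structure matrix $g_0$ of $G$ in this basis.

\subsection{}\label{family}
Let $w\in\GL_h(\F_p)$ be the matrix that permutes the standard basis vectors by
the cycle $1\mapsto2\mapsto\cdots\mapsto c+1\mapsto1$. The block $\alpha(w)$ has
entries $1$ just below the diagonal and $0$ elsewhere, and
\begin{equation}\label{eq-delta-w}
\delta(w)=\diag(0,1,\dots,1).
\end{equation}
Let $E_{i,j}$ denote the matrix units. Over $A=k[[s,t_1,\dots,t_c]]$, put
\[
\gamma=(1-s)g_0+sw,\qquad g=\gamma-\sum_{i=1}^ct_iE_{i,c}.
\]
The matrix $g$ lifts $g_0$. By Lemma \ref{lemma-def}, it is a structure matrix
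of a deformation $H_A$ of $G$ over $A$. Let $B$ be the localization of $A$ at
the prime ideal $(t_1,\dots,t_c)$. This is a regular local ring with regular
system of parameters $t_1,\dots,t_c$ and residue field $\kappa=k((s))$.

\begin{lemma}\label{lemma-check}
The BT-group $H=H_A\otimes_AB$ satisfies the hypotheses of Proposition
\ref{prop-crit}.
\end{lemma}

\begin{proof}
(a) The element $u_j=(1-s)\varepsilon_j+s$ equals $1$ or $s$, so it is a unit of
$B$. By \eqref{eq-N1} applied to $\alpha(g)$, the group $N_1$ is defined in
$\Ga^c$ by
\[
x_j^p=u_jx_{j+1}\quad(j<c),\qquad x_c^p+t_1x_1+\cdots+t_cx_c=0.
\]
The first $c-1$ equations amount to $x_j=b_jx_1^{p^{j-1}}$, where $b_1=1$ and
$b_{j+1}=b_j^p/u_j\in B^\times$. The last one then becomes $P(x_1)=0$, with
coefficients $a_i=b_ib_c^{-p}t_i$. These form a regular system of parameters of
$B$.

(b) The fiber $H\otimes_B\kappa$ has structure matrix $\gamma$. By
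\eqref{eq-cotangent} and \ref{blocks}, we must show that the $d\times d$ matrix
\[
\Delta_n=\delta(\gamma)^{(p^{n-1})}\cdots\delta(\gamma)^{(p)}\,\delta(\gamma)
\]
has rank at least $d-1$ over $\kappa$. The entries of $\gamma$ are polynomials
in $s$, and its value at $s=1$ is the invertible matrix $w$. So the entries of
$\Delta_n$ lie in the subring $k[s]_{(s-1)}$ of $k(s)\subset\kappa$, and we may
evaluate them at $s=1$. By \eqref{eq-delta-w} the result is
$\diag(0,1,\dots,1)$. Hence $\Delta_n$ has a non-zero minor of size $d-1$.
\end{proof}

\subsection{End of the proof}
By the universal property of $\bG$, we have $H_A\simeq\bG\otimes_RA$ for some
homomorphism $R\to A$. Let $K$ be the common fraction field of $A$ and $B$. By
Lemma \ref{lemma-check} and Proposition \ref{prop-crit}, the morphism
$\Spec(K)\to\bS$ factors through $\bU$, and the composite
\[
\Aut(\Kb/K)\longrightarrow\pi_1(\bU,\overline{\xi})\longrightarrow
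\Aut_{\Z_p}(\rT_p(\bG,\overline{\xi})),\qquad\overline{\xi}=\Spec(\Kb),
\]
is surjective. So the second arrow is surjective. Finally, $\bU$ is connected,
being open in the irreducible scheme $\bS$, and a path from $\overline{\xi}$ to
$\etab$ identifies that arrow with $\rho_{\bG}$. This proves Theorem
\ref{thm-main}. \qed

\begin{rem}
The matrix $w$ is a structure matrix of the product of $\mu_{p^\infty}^{d-1}$
with the one-dimensional formal group of height $c+1$. This product has the
Newton polygon used in \cite{La} and \cite{Ti}. There, a point of $\bS$ with
that polygon is supplied by Oort's theorem. Here, its role is played by the
generic point of the line joining $g_0$ to $w$.
\end{rem}

\end{document}
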